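\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sy}{\mathfrak S}

\title{Boomerang uniformity of polynomials in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boomerang uniformity of a polynomial $f\in\F_q[x]$ is
$$\beta(f):=\max_{a,b\in\F_q^*}\sharp\{(x,y)\in\F_q^2\mid f(x)-f(y)=f(x+a)-f(y+a)=b\}.$$
We determine it for every polynomial of degree $d\geqslant3$, provided that the characteristic is large with respect to $d$. It is equal to Steiner's upper bound $d(d-2)$, with exactly two families of exceptions. In particular we obtain the boomerang uniformity of all power mappings $x^d$ over large prime fields.
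\end{abstract}

\maketitle

\noindent{\bf Keywords}: Boomerang uniformity, monodromy group, real algebraic curve, Chebotarev density theorem.

\medskip
\noindent{\bf Mathematics Subject Classification}: 11T06, 11T71, 14H30, 94A60.

\section{Introduction}

For $f\in\F_q[x]$ and $a,b\in\F_q^*$, let $\mathcal B_f(a,b)$ be the number of solutions in $\F_q^2$ of
$$f(x)-f(y)=b,\qquad f(x+a)-f(y+a)=b.$$
These numbers form the boomerang connectivity table of Cid, Huang, Peyrin, Sasaki and Song \cite{Cid}, in the formulation of \cite{Li}. Their maximum $\beta(f)$ is the boomerang uniformity, introduced by Boura and Canteaut \cite{BC}. It measures the resistance of $f$ to boomerang attacks.

Many ciphers and hash functions designed for zero-knowledge proofs use polynomials of small degree, typically $x^3$, $x^5$ or $x^7$, over very large prime fields. Steiner pointed out in \cite{St1} that the boomerang uniformity of $x^d$ over such fields was unknown. In \cite{St2} he proved that $\beta(f)\leqslant d(d-2)$ when the degree $d$ of $f$ is prime to $q$, and gave examples where equality holds. The value $\beta(x^3)=3$ is known (see \cite{PS}), and the permutation polynomials of degree at most $6$ were studied by elimination in \cite{WWZ}. To our knowledge the exact value for general $d$ was not known, even for monomials or for generic polynomials.

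\medskip
We solve this problem for all polynomials in large characteristic. We prove (Theorem \ref{main}) that if $d\geqslant3$ and if the characteristic of $\F_q$ is large with respect to $d$, then every $f\in\F_q[x]$ of degree $d$ satisfies
$$\beta(f)=d(d-2),$$
except in two cases:
\begin{itemize}
\item if $f$ is a polynomial in $(x-c)^2$ and $d-1$ is not a square in $\F_q$, then $\beta(f)=d(d-2)-2$;
\item if $f=\lambda(x-c)^5+\mu$ and $q\equiv\pm2\pmod5$, then $\beta(f)=7$.
\end{itemize}
For instance $\beta(x^7)=35$ over every large prime field. We make the threshold explicit only for $x^5$. In small odd characteristic we only obtain Corollary \ref{congr}, and characteristic $2$ is not treated.

\medskip
The use of monodromy groups and of the Chebotarev theorem to study differential uniformity goes back to Voloch \cite{V}. Aubry, Herbaut and Voloch \cite{AHV} showed that it can reach all the polynomials of certain degrees. Here the covering to be studied has degree $d(d-2)$, and we compute its monodromy group by means of the real points of a curve. The proof is organized as follows.

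\medskip
- In Section \ref{s:cover}, we attach to $f$ a covering of the plane, whose restriction to a line is the covering attached to $x^d$.

\medskip
- In Section \ref{s:cheb}, the Chebotarev theorem reduces the problem to deciding whether an explicit permutation lies in the geometric monodromy group (Proposition \ref{cheb}).

\medskip
- In Section \ref{s:real}, we describe the real points of the curve attached to $x^d$, and we deduce that a quotient of the covering is indecomposable (Proposition \ref{prim}).

\medskip
- In Section \ref{s:crit}, we locate all the critical points and we isolate one critical value (Proposition \ref{isol}).

\medskip
- Section \ref{s:mono} gives the monodromy group attached to $x^d$ (Proposition \ref{mono}), and Section \ref{s:other} passes to the other polynomials.

\medskip
- The main theorem is proved in Section \ref{s:main}, and Section \ref{s:five} gives an explicit version for $x^5$.

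\medskip
In the whole paper $q$ is a power of a prime $p$ which does not divide $d(d-1)$, and $N=d(d-2)$. We write $\Sy_m$ for the symmetric group and $\mu_m$ for the group of $m$-th roots of unity.

\section{The associated covering}\label{s:cover}

Replacing $f$ by $\lambda f(x+c)+\mu$ does not change $\beta(f)$. So we assume that $f=x^d+\sum_{j=1}^{d-2}a_jx^j$, and we set
$$f_\varepsilon(x)=\varepsilon^df(x/\varepsilon)=x^d+\sum_j a_j\varepsilon^{d-j}x^j.$$
Given two variables $X,Y$, we write
$$x=X-1,\quad y=Y-1,\quad z=X+1,\quad w=Y+1,$$
$$F_1=f_\varepsilon(x)-f_\varepsilon(y),\qquad F_2=f_\varepsilon(z)-f_\varepsilon(w),\qquad H=\frac{F_2-F_1}{X-Y}.$$
The covering associated with $f$ is the map from the surface $H=0$ to the plane given by $(X,Y,\varepsilon)\mapsto(\varepsilon,b)$, where $b=F_1$.

The leading forms of $H$ and $F_1$ in $X,Y$ are $2d(X^{d-1}-Y^{d-1})/(X-Y)$ and $X^d-Y^d$. They are coprime, so the covering is finite and flat of degree $N$. If $\varepsilon b\neq0$, the number of rational points in the fibre above $(\varepsilon,b)$ is $\mathcal B_f(2/\varepsilon,b/\varepsilon^d)$. We recover Steiner's bound $\beta(f)\leqslant N$.

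Let $S$ be the fibre above $(0,0)$, which does not depend on $f$. Let $\sigma$ be the permutation of $S$ induced by the Frobenius map of $\F_q$.

\begin{lemma}\label{fibre}
The fibre $S$ consists of $N$ distinct points. If $q\equiv1\pmod{d(d-1)}$, then $\sigma=1$. If $d$ is even, then $\sigma$ is an even permutation if and only if $d-1$ is a square in $\F_q$.
\end{lemma}

\begin{proof}
The fibre contains the $d-2$ points $X=Y=(\zeta+1)/(\zeta-1)$, where $\zeta\in\mu_{d-1}\setminus\{1\}$. For each ordered pair of distinct elements $\eta,\eta'$ of $\mu_d\setminus\{1\}$, it also contains the point defined by $x=\eta y$ and $z=\eta'w$. This point satisfies $X\neq Y$ and $yw\neq0$, so it determines $(\eta,\eta')$. We obtain $(d-2)+(d-1)(d-2)=N$ points, and the second assertion follows.

A permutation of a set has the same sign as the permutation it induces on ordered pairs of distinct elements, as one checks on a transposition. So the sign of $\sigma$ is the quadratic character of the product of the discriminants of $T^{d-1}-1$ and $T^d-1$. The discriminant of $T^m-1$ is $(-1)^{(m-1)(m-2)/2}m^m$. For $d$ even the product is therefore $d-1$ up to a square.
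\end{proof}

The covering is thus \'etale above an open set $\mathcal U_f$ containing the origin. We denote by $G_f$ its geometric monodromy group, acting on $S$. The Frobenius coset in the arithmetic monodromy group is $\sigma G_f$. Above the line $\varepsilon=0$ we find the covering of the $b$-line attached to $x^d$. If $G_0$ is the geometric monodromy group of the latter, then
\begin{equation}\label{incl}
G_0\subset G_f\qquad\text{for every $f$ of degree $d$.}
\end{equation}

\section{Reduction to a problem of monodromy}\label{s:cheb}

We use the following form of the Chebotarev theorem \cite[Theorem 3]{E}.

\begin{theorem}\label{entin}
Consider a finite \'etale covering of a smooth, absolutely irreducible, quasi-projective variety $\mathcal U$ over $\F_q$, with geometric monodromy group $G$. Let $\mathfrak c$ be a conjugacy class of the arithmetic monodromy group contained in the Frobenius coset. The number of points of $\mathcal U(\F_q)$ with Frobenius class $\mathfrak c$ is
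$$\frac{\sharp\mathfrak c}{\sharp G}\,q^{\dim\mathcal U}\bigl(1+O(q^{-1/2})\bigr),$$
where the constant depends only on the number of variables and on the degrees of the equations defining the covering.
\end{theorem}

\begin{proposition}\label{cheb}
There exists $q_0(d)$ such that the following holds for $q\geqslant q_0(d)$ and for every $f\in\F_q[x]$ of degree $d$. The number of fixed points of any element of $\sigma G_f$ is at most $\beta(f)$. Moreover $\beta(f)=N$ if and only if $\sigma\in G_f$.
\end{proposition}

\begin{proof}
The degrees involved are bounded in terms of $d$, and only $2q-1$ points satisfy $\varepsilon b=0$. By Theorem \ref{entin}, for $q$ large each element of $\sigma G_f$ lies in the Frobenius class of a point with $\varepsilon b\neq0$. This gives the first assertion, and $\beta(f)=N$ when $\sigma\in G_f$. Conversely, a fibre with $N$ rational points is \'etale with trivial Frobenius class, so that $1\in\sigma G_f$.
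\end{proof}

\begin{corollary}\label{congr}
If $q\geqslant q_0(d)$ and $q\equiv1\pmod{d(d-1)}$, then $\beta(f)=N$ for every $f\in\F_q[x]$ of degree $d$.
\end{corollary}

\section{The curve of the power mapping and its real points}\label{s:real}

In this section and the next one we take $f=x^d$ with $d\geqslant4$ and $d\neq5$, and we work in characteristic zero. We set $\delta=\pi/(d-1)$. Consider the polynomial
$$g(U)=\frac{(U+i)^d-(U-i)^d}{2i}\in\mathbb Z[U],\qquad g(\cot\theta)=\frac{\sin d\theta}{\sin^d\theta}.$$
It has degree $d-1$ and the parity of $d-1$. Its roots $r_j=\cot(j\pi/d)$ and its critical points $u_t=\cot t\delta$ are real and simple, with $r_1>u_1>r_2>\dots>u_{d-2}>r_{d-1}$ and
\begin{equation}\label{gu}
g(u_t)=(-1)^t\sin^{1-d}t\delta.
\end{equation}
We make the projective change of coordinates
$$X=\frac{U+V+2i}{U-V},\qquad Y=\frac{U+V-2i}{U-V},$$
so that $(x,y,z,w)=2(V+i,\,V-i,\,U+i,\,U-i)/(U-V)$. The curve $H=0$ becomes $(g(U)-g(V))/(U-V)=0$, and on it
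$$B:=\frac b{2i}=\frac{2^dg(U)}{(U-V)^d}.$$
The words real and rational will refer to the coordinates $(U,V)$. Thus a point with $X,Y$ finite and distinct is real if and only if $Y=\overline X$.

If $d$ is even, let $C$ be the projective closure of this curve and let $n=d-2$. If $d$ is odd, the curve contains the line $L:U+V=0$, that is $X+Y=0$. We then let $C$ be the residual curve and $n=d-3$.

By \eqref{gu}, the only singular points of $g(U)=g(V)$ are nodes, at the points $(u_t,u_t)$ and, for $d$ odd, $(u_t,-u_t)$. Hence $C$ is a smooth plane curve of even degree $n$, and in particular it is absolutely irreducible. The poles of $B$ on $C$ are the $n$ points $P_t=(u_t,u_t)$ with $u_t\neq0$. They have order $d$, and $U-V$ is a local parameter at each of them. The zeros of $B$ are simple. They are the $n$ points of $C$ at infinity and the $n(d-1)$ points of $C$ of the form $(r_j,r_l)$.

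The function $B$ is invariant under an involution $\iota$ of $C$:
\begin{itemize}
\item for $d$ even, $\iota(U,V)=(V,U)$, that is $(X,Y)\mapsto(-X,-Y)$, and its fixed points are the poles;
\item for $d$ odd, $\iota(U,V)=(-V,-U)$, that is $(X,Y)\mapsto(-Y,-X)$, and its fixed points are the $n$ points of $C\cap L$.
\end{itemize}
The quotient $C'=C/\iota$ is defined over $\Q$, and $B$ has degree $M=nd/2$ on it. It has $n$ poles of order $d/2$ if $d$ is even, and $n/2$ poles of order $d$ if $d$ is odd. By the Riemann--Hurwitz formula, the ramification of $B$ above finite values has degree
\begin{equation}\label{RH}
n(n+d-2)\ \text{ on }C,\qquad n^2\ \text{ on }C'.
\end{equation}

\begin{lemma}\label{real}
For $1\leqslant t\leqslant n/2$, set $\ell_t=2d-4t-1$.

(i) If $d$ is even, $C'(\R)$ deprived of the poles has two connected components $A_t$ and $T_t$ which are open arcs joining $P_t$ to $P_{d-1-t}$. The arc $A_t$ contains $\ell_t$ zeros of $B$, and $T_t$ contains one.

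(ii) If $d$ is odd, the connected component $O_t$ of $C'(\R)$ through the image of $P_t$ contains no other pole, and it contains $\ell_t$ zeros of $B$.

(iii) Every zero of $B$ on $C'$ lies on one of these components.

(iv) The function $B$ has at least $n(d-2)$ critical points with finite value on $C(\R)$.
\end{lemma}

\begin{proof}
Let $I_1=[u_1,+\infty)$, and $I_t=[u_t,u_{t-1}]$ for $t\geqslant2$. By \eqref{gu}, we have $|g|\leqslant|g(u_t)|$ on $[-r_t,r_t]$, and $g$ maps $I_t$ homeomorphically onto an interval containing $\pm g(u_t)$. So each $V\in[-r_t,u_t]$ determines continuously one $U\in I_t$ with $g(U)=g(V)$.

Let $K_t$ be the path of $(U,V)$ when $V$ decreases from $u_t$ to $-r_t$ if $d$ is even, and to $-u_t$ if $d$ is odd. It goes from $P_t$ to $(r_t,-r_t)$, respectively to $(u_t,-u_t)$. It contains $d-2t$, respectively $d-1-2t$, zeros of $B$. Away from its endpoints we have $U>|V|$. This is clear if $V>-u_t$. Otherwise $d$ is even and $g(U)=-g(-V)$ has the sign opposite to that of $g(u_t)$, so $U>r_t$.

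Next, a branch $\Lambda_t$ of $g^{-1}(\R)$ leaves $u_t$ into the upper half-plane. It meets no critical point there, so $|g|$ increases along it. It cannot come back to the real axis, since $|g|$ also increases along the branch leaving any $u_s$. Hence it goes to infinity, and distinct branches are disjoint.

Suppose that $d$ is even. The union of $K_t$ and of its image under $(U,V)\mapsto(-V,-U)$ is an arc from $P_t$ to $P_{d-1-t}$ with $2(d-2t)-1=\ell_t$ zeros. It maps injectively to $C'$, and $A_t$ is the image of its interior. The points $(U,\overline U)$, for $U\in\Lambda_t$ or $U\in-\overline{\Lambda_t}$, have real images in $C'$. They form two paths, which start from $P_t$ and $P_{d-1-t}$ and end at two points at infinity exchanged by $\iota$. In $C'$ these paths join into the arc $T_t$.

Suppose that $d$ is odd. Since $g$ is real on the imaginary axis, $\Lambda_t$ lies in the right half-plane. We extend $K_t$ by the points $(U,-\overline U)$ with $U\in\Lambda_t$, whose images in $C'$ are real. We get an injective path in $C'(\R)$ from the pole to a point at infinity, with $U-V>0$ in between. The map $(U,V)\mapsto(V,U)$ fixes both endpoints in $C'$ and changes the sign of $U-V$. So the path and its image form a circle $O_t$, with $2(d-1-2t)+1=\ell_t$ zeros.

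In both cases the numbers of zeros add up to $M$, which proves (iii). Finally, the paths $K_t$ and their images under $(U,V)\mapsto(-V,-U)$ and $(U,V)\mapsto(V,U)$ form $n$ disjoint open arcs of $C(\R)$. These arcs contain no pole and $n(d-1)$ zeros. Rolle's theorem gives (iv).
\end{proof}

For $d$ odd we will also need a theorem of Schinzel \cite{Sch}: the absolute logarithmic height of a totally real algebraic number different from $0$ and $\pm1$ is at least $\frac12\log\frac{1+\sqrt5}2>0.24$.

\begin{proposition}\label{prim}
There is no field strictly between $\Q(B)$ and $\Q(C')$.
\end{proposition}

\begin{proof}
Write $B=\psi\circ\chi$, where $\chi:C'\to D$ and $\psi:D\to\mathbb P^1$ are morphisms of smooth projective curves over $\Q$, of degrees $k\geqslant2$ and $m$. We must show that $m=1$.

By Lemma \ref{real}, the $m$ zeros of $\psi$ are simple and real, and each has $k$ preimages, all real. Let $g_D$ be the genus of $D$ and $\nu$ the number of poles of $\psi$. The ramification of $\psi$ above finite values has degree
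$$R_D=2g_D-2+m+\nu.$$
Above each value, the ramification of $B$ on $C'$ is at least $k$ times that of $\psi$.

\medskip
{\it Case $d$ even.} Each arc $A_t$ or $T_t$ has an odd number of zeros, so $B$ tends to $+\infty$ at one end and to $-\infty$ at the other. Hence $\chi$ maps it {\it onto} a connected component of $D(\R)$ deprived of the poles, which is an arc with the same property. Every zero of $\psi$ lies on such an image.

Suppose that one image $\Pi$ contains $\ell\geqslant2$ zeros. It is not the image of any $T_s$, so $\Pi=\chi(A_t)$ for some $t$, and $\Pi'=\chi(T_t)$ differs from $\Pi$. The two sides of $Q=\chi(P_t)$ in $D(\R)$ belong to $\Pi$ and $\Pi'$, so the ramification index of $\chi$ at $P_t$ is odd. This index is the same at all the points above $Q$, because the poles of $B$ have equal orders. At each of these points, one side is thus sent to $\Pi$ and the other to $\Pi'$. The first must be an arc $A_s$ and the second an arc $T_s$. Conversely, each of our arcs above $\Pi$ or $\Pi'$ has exactly one end above $Q$.

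So, if $r=\sharp\chi^{-1}(Q)$, our arcs above $\Pi$ are $r$ arcs $A_s$, and those above $\Pi'$ are $r$ arcs $T_s$. Counting the preimages of the only zero of $\Pi'$ gives $r=k$. The $k$ arcs above $\Pi$ then contain $k\ell$ zeros in total, and at least $\ell$ each. Hence $\ell_s=\ell$ for $k\geqslant2$ values of $s$, which is impossible.

The zeros of $\psi$ therefore lie on $m$ distinct arcs, each mapped onto $\R$ by $\psi$. It follows that $\psi$ has no real finite critical value. These arcs have $2m$ ends, so $\nu=m$ and $R_D\geqslant2m-2$. By Lemma \ref{real}(iv) and \eqref{RH}, the ramification of $B$ on $C'$ above non-real values has degree at most $n^2/2$. We get $k(2m-2)\leqslant n^2/2<M=km$, whence $m=1$.

\medskip
{\it Case $d$ odd.} On $O_t$ the function $B$ has a single pole, of odd order. So $B:O_t\to\mathbb P^1(\R)$ has topological degree $\pm1$, and $\chi$ maps $O_t$ onto a component of $D(\R)$. This component contains exactly one pole of $\psi$. In particular $D(\R)$ has at least $\nu$ components.

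We claim that if $\chi(P_t)=\chi(P_s)=Q$ with $1\leqslant t<s\leqslant n/2$, then $Q$ is a simple pole. Its order $e$ divides $d$, so $e$ is odd. Choose a local parameter $\varpi$ at $Q$ defined over the totally real field $K=\Q(u_1,\dots,u_{d-2})$. We have $\psi\sim\gamma\varpi^{-e}$ at $Q$ and $\varpi\circ\chi\sim\gamma_t(U-V)^{d/e}$ at $P_t$, with $\gamma,\gamma_t\in K^*$. Thus $2^dg(u_t)=\gamma\gamma_t^{-e}$, and similarly for $s$.

Put $\rho=\sin t\delta/\sin s\delta$. By \eqref{gu}, $\pm\rho^{1-d}$ is an $e$-th power in $K$. As $e$ is odd and divides $d$, the number $\rho$ is the $e$-th power of a totally real number, which differs from $0$ and $\pm1$. On the other hand $\rho$ is a quotient of two algebraic integers whose conjugates lie in $[-2,2]$, so its height is at most $\log2<0.72$. Schinzel's theorem gives $e<3$, which proves the claim.

Assume first that $\chi$ is injective on the poles. Then $k$ divides $d$, and the zeros on each $O_t$ form a union of fibres of $\chi$. So the odd number $k$ divides $\ell_1-\ell_2=4$, a contradiction. Hence some pole of $\psi$ has several preimages, and the claim gives $k\geqslant2d$. But then every pole of $\psi$ has several preimages, so they are all simple and $\nu=m$. Harnack's inequality gives $g_D\geqslant m-1$, so $R_D\geqslant4(m-1)$. By \eqref{RH} we obtain $4k(m-1)\leqslant n^2<2km$, whence $m=1$.
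\end{proof}

\section{Critical points}\label{s:crit}

From now on, critical points are understood to have finite critical value. We say that a point is of the {\it first kind} if $Y=\overline X$, and of the {\it second kind} if $X$ and $Y$ are purely imaginary.

\begin{lemma}\label{crit}
The critical points of $B$ on $C$ are simple, and each is of the first or of the second kind. If $d$ is even, there are $n^2$ of each kind, the values of $B$ at those of the second kind are not real, and each value is taken by at most $n^2/2$ critical points.
\end{lemma}

\begin{proof}
We use the homogeneous coordinates $(x:y:z:w)$, which satisfy $x+w=y+z$. The curve $H=0$ is obtained from $x^d+w^d=y^d+z^d$ by removing the lines $x=y$ and $x=z$. On $C$ these lines only carry simple zeros and poles. Outside them, a point of $C$ is critical if and only if $dF_1\wedge dF_2=0$, that is
\begin{equation}\label{J}
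(xw)^{d-1}=(yz)^{d-1}.
\end{equation}
For $d$ odd this includes the points of $C\cap L$: they satisfy $dF_1=dF_2$, and they are critical because they are fixed by $\iota$.

The exchange of $y$ and $z$ preserves $C$ and \eqref{J}, so it permutes the critical points. It is given by
$$(X,Y)\longmapsto\Bigl(\frac{X+Y-2}{Y-X},\frac{X+Y+2}{Y-X}\Bigr),$$
and it sends points of the first kind to points of the second kind. By Lemma \ref{real}(iv), there are at least $n(d-2)$ critical points of each kind.

If $d$ is even, at a point of the second kind we have $x=-\overline z$ and $y=-\overline w$. Then $b$ is real, and it is non-zero at a critical point, so $B$ is not real. The two kinds are therefore disjoint. If $d$ is odd, the points of both kinds lie in $C\cap L$, which has $n$ elements. In both cases we have found at least $n(n+d-2)$ critical points. By \eqref{RH} there is no other, and all are simple. The last assertion holds because $(X,Y)\mapsto(Y,X)$ preserves each kind and changes $B$ into $-B$.
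\end{proof}

For $d$ odd we have $b=(X+1)^d+(X-1)^d$ on $L$. Its critical points are
\begin{equation}\label{line}
X=\pm i\cot(j\delta/2),\quad j=1,3,\dots,d-2,\qquad\text{with }|B|=\sin^{1-d}(j\delta/2).
\end{equation}
They are of the first kind and satisfy \eqref{J}. Opposite points give opposite values, so the $d-1$ critical values are distinct.

\begin{proposition}\label{isol}
(i) There is a point $P\in C$ with $\iota P\neq P$ such that $P$ and $\iota P$ are the only critical points on $C$, or on $L$, with value $B(P)$.

(ii) If $d$ is odd, one critical value of $B$ on $L$ is not a critical value on $C$.

(iii) If $d$ is even, define $\lambda_1,\lambda_2$ by $\lambda_1+\lambda_2=1$ and $\lambda_1dF_1+\lambda_2dF_2=0$ at $P$. Then for every odd $j$ with $1\leqslant j\leqslant d-3$, the number
$$\tau_j=\lambda_1(x^j-y^j)+\lambda_2(z^j-w^j),$$
evaluated at $P$, is non-zero.
\end{proposition}

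\begin{proof}
Complex conjugation of $X$ changes the sign of $B$ on points of the first kind, so we consider those with $\operatorname{Im}X>0$. Set $\alpha=\arg z$ and $\theta=\arg x$, so that $0<\alpha<\theta<\pi$. Equation \eqref{J} means that $\theta-\alpha=j\delta$ for some $1\leqslant j\leqslant d-2$, which we call the index of the point. We have
$$|z|=\frac{2\sin\theta}{\sin j\delta},\qquad|x|=\frac{2\sin\alpha}{\sin j\delta},\qquad B=|z|^d\sin d\alpha=|x|^d\sin d\theta.$$

\medskip
{\it Points of index at least $2$.} One of $\alpha$ and $\pi-\theta$ is at most $(\pi-j\delta)/2$, so $\min(|x|,|z|)\leqslant1/\sin(j\delta/2)$. For $j\geqslant2$ this gives
\begin{equation}\label{b1}
|B|\leqslant\sin^{-d}\delta.
\end{equation}

\medskip
{\it Points of the second kind only, for $d$ odd.} Write $X=i\xi$ and $Y=i\xi'$. The equation of the curve gives $g(\xi)=g(\xi')$, and we may assume that $|\xi|>|\xi'|$. Since $g$ is even and increasing on $[u_1,+\infty)$, we have $|\xi'|<u_1$. Hence $|g(\xi)|\leqslant\sin^{1-d}\delta<g(\cot\frac\pi{d+1})$, and so $|\xi|<\cot\frac\pi{d+1}$. It follows that $|w|<1/\sin\delta$ and $|z|<\frac{d+1}{d-1}\cdot\frac1{\sin\delta}$. The quantity $(\frac{d+1}{d-1})^d$ decreases with $d$, and $d\geqslant7$. Therefore
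\begin{equation}\label{b2}
|B|\leqslant\tfrac12\bigl(|z|^d+|w|^d\bigr)<\tfrac12\bigl(1+(4/3)^7\bigr)\sin^{-d}\delta<4.3\sin^{-d}\delta.
\end{equation}

\medskip
{\it Points of index $1$.} Here $\sin d\theta=-\sin(d\alpha+\delta)$. The identity
$$\sin^2\phi+\sin^2(\phi+\delta)-2\cos\delta\sin\phi\sin(\phi+\delta)=\sin^2\delta,$$
applied to $\phi=d\alpha$, gives
$$\frac{\sin^2\delta}{B^2}=|z|^{-2d}+|x|^{-2d}+2\cos\delta\,|xz|^{-d}.$$
The right-hand side is a strictly convex function of $\alpha\in(0,\pi-\delta)$, since $1/\sin$ is strictly log-convex. It is invariant under $\alpha\mapsto\pi-\delta-\alpha$, that is under $X\mapsto-\overline X$. So among points of index $1$, the value of $|B|$ determines $X$ up to this symmetry, and it decreases strictly with the distance from $\alpha$ to $(\pi-\delta)/2$.

\medskip
{\it Choice of $P$.} A point with $\theta=\alpha+\delta$ lies on the curve $H=0$ if and only if
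$$\sin^d\theta\,\sin d\alpha+\sin^d\alpha\,\sin(d\alpha+\delta)=0.$$
Write $d\alpha=\lceil d/2\rceil\pi-\omega$. The left-hand side takes opposite signs at $\omega=0$ and at $\omega=\delta$, so it vanishes for some $\omega\in(0,\delta)$. Let $P$ be the corresponding point. We have $\alpha+\theta>\pi$, so $X$ is not purely imaginary, $P\in C$ and $\iota P\neq P$. Also $\sin\theta<\sin\alpha$, so the equation gives $\sin\omega>\sin(\delta-\omega)$, that is $\omega>\delta/2$. Therefore
$$|B(P)|>\kappa\sin^{-d}\delta,\qquad\text{where }\kappa=\sin(\delta/2)(2\sin\theta)^d.$$
Moreover $\theta-\pi/2$ is positive. It is less than $\delta-\delta/(2d)$ for $d$ even, and less than $\delta+(\pi-\delta)/(2d)$ for $d$ odd. We deduce the following bounds, using $\sin(\delta/2)\geqslant1/(d-1)$ in the last line.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $\theta-\pi/2$ & $2\sin\theta$ & $\kappa$\\
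\hline
$4$ & $<7\pi/24$ & $>1.21$ & $>1.07$\\
$7$ & $<19\pi/84$ & $>1.51$ & $>4.6$\\
$6$ or $\geqslant8$ & $<\pi/5$ & $>1.6$ & $>1.6^d/(d-1)$\\
\hline
\end{tabular}
\end{center}

Thus $\kappa>1$ for $d$ even and $\kappa>4.3$ for $d$ odd. By Lemma \ref{crit}, \eqref{b1} and \eqref{b2}, a critical point with real value and with $|B|\geqslant|B(P)|$ is of the first kind and of index $1$. Those with $|B|=|B(P)|$ correspond to $\pm X$ and $\pm\overline X$, and exactly two of them have value $B(P)$. This proves (i). For $d$ odd, the maximum of $|B|$ over the critical points is reached only at $X=\pm i\cot(\delta/2)$. These points lie on $L$, and not on $C$ because the curve $H=0$ is smooth there. This proves (ii).

\medskip
{\it Proof of (iii).} We have $\lambda_1x^{d-1}+\lambda_2z^{d-1}=0$, and $(x/z)^{d-1}$ is negative. So $(\lambda_1,\lambda_2)$ is proportional to $(|x|^{1-d},|z|^{1-d})$. Set $\alpha'=\alpha-\pi/2\in(-\delta/d,0)$ and $\theta'=\alpha'+\delta$. Up to a non-zero factor, $\tau_j$ is equal to
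$$|x|^{j+1-d}\cos j\theta'+|z|^{j+1-d}\cos j\alpha'.$$
As $|z|<|x|$ and $\cos j\alpha'>0$, this number is greater than
$$|x|^{j+1-d}(\cos j\theta'+\cos j\alpha')=2|x|^{j+1-d}\cos(j\delta/2)\cos\bigl(j(\alpha'+\delta/2)\bigr),$$
which is positive.
\end{proof}

\section{Geometric monodromy group of the power mapping}\label{s:mono}

The $2M$ points of $S$ lying on $C$ form $M$ orbits under $\iota$. Let $W\simeq(\mathbb Z/2\mathbb Z)^M\rtimes\Sy_M$ be the group of permutations of these points which commute with $\iota$, and let $W^+$ be its subgroup of even permutations. We call {\it reflection} an element $(Q\ Q')(\iota Q\ \iota Q')$ with $Q'\neq Q,\iota Q$. There are two reflections above each transposition of $\Sy_M$, and the reflections generate $W^+$.

\begin{proposition}\label{mono}
In characteristic zero, and in every characteristic large enough with respect to $d$, we have
$$G_0=\begin{cases}\Sy_3&\text{if }d=3,\\ W^+&\text{if $d$ is even},\\ \Sy_d\times W&\text{if $d\geqslant7$ is odd}.\end{cases}$$
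\end{proposition}

\begin{proof}
The Galois closure of the covering remains absolutely irreducible modulo almost all primes, by the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}. So it is enough to work in characteristic zero. There the monodromy group is generated by the inertia groups at finite values. For $d=3$ the curve is the line $X+Y=0$ and $b=2X^3+6X$, which gives $\Sy_3$. Assume now that $d\geqslant4$.

By Proposition \ref{prim}, the arithmetic monodromy group of $B$ on $C'$ is primitive. By Proposition \ref{isol}(i), its geometric normal subgroup contains a transposition. Both groups are thus equal to $\Sy_M$. Let $G\subset W$ be the geometric monodromy group of $B$ on $C$. It maps onto $\Sy_M$ and it contains a reflection, so it contains a reflection above each transposition.

Suppose that $G$ does not contain $W^+$. Then it contains exactly one reflection above each transposition. Choose representatives $Q_1,\dots,Q_M$ of the orbits of $\iota$ such that $(Q_1\ Q_j)(\iota Q_1\ \iota Q_j)\in G$ for all $j>1$. By conjugation, the reflections of $G$ are exactly the $(Q_j\ Q_l)(\iota Q_j\ \iota Q_l)$. They generate a normal subgroup with two orbits, which are exchanged by $\iota$. Hence the function field of $C$ is the compositum of those of $C'$ and of a double covering $E$ of the line. Above each finite branch point of $E$, all the points of $C$ are ramified, so there are $M$ critical points by Lemma \ref{crit}.

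If $d$ is even, this contradicts Lemma \ref{crit}, since $M>n^2/2$ and $E$ has a finite branch point. If $d$ is odd, $C\to C'$ is ramified at the $n$ points of $C\cap L$. The values of $B$ at these points are $\pm\sin t\delta/\cos^dt\delta$ for $1\leqslant t\leqslant n/2$. They are distinct, and they must be branch points of $E$. Then \eqref{RH} gives $M\leqslant n+d-2=2n+1$, which is false because $M=n(n+3)/2$ and $n\geqslant4$. So $G\supset W^+$.

If $d$ is even, $\iota$ fixes no critical point. All the inertia elements at finite values are then products of reflections, and $G=W^+$. If $d$ is odd, the inertia element at the value of a point of $C\cap L$ is the product of one transposition $(Q\ \iota Q)$ and of reflections. So $G=W$. Finally, the monodromy group on $L$ is transitive and generated by transpositions by \eqref{line}, so it is $\Sy_d$. By Proposition \ref{isol}(ii), $G_0$ contains a transposition of $\Sy_d$ acting trivially on the points of $C$. Hence $G_0=\Sy_d\times W$.
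\end{proof}

\section{Polynomials of even degree and of degree five}\label{s:other}

We return to characteristic $p$, with $f$ normalized as in Section \ref{s:cover}.

\begin{proposition}\label{even}
Let $d$ be even and let $p$ be large enough with respect to $d$. If $f$ is an even polynomial, then $G_f$ consists of even permutations. Otherwise $G_f\supset W$.
\end{proposition}

\begin{proof}
Suppose that $f$ is even. Then $\iota:(X,Y)\mapsto(-X,-Y)$ acts on the associated covering, and it has no fixed point above $b\neq0$. Take $p>N$, so that the ramification is tame. Consider a generator of the inertia group along an irreducible curve of the plane other than $b=0$. The involution $\iota$ permutes its cycles without fixing any of them, so it is an even permutation. The covering is unramified along $b=0$, since $(0,0)\in\mathcal U_f$. The sign character thus defines a double covering of the affine plane which is unramified in codimension one. Such a covering is trivial over $\overline\F_p$.

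Suppose now that $f$ is not even. Let $f^+$ be its even part, and let $j\leqslant d-3$ be the largest odd integer with $a_j\neq0$. For $p$ large, Lemma \ref{crit} and Proposition \ref{isol} remain true after reduction, in the following sense. Let $J$ be the Jacobian of $(H,F_1)$ with respect to $(X,Y)$. For $\varepsilon=0$, the points $P$ and $\iota P$ are distinct non-degenerate solutions of $H=J=0$, they are the only solutions in their fibre, and $\tau_j\neq0$.

By Hensel's lemma these two points lift uniquely to solutions over $\overline\F_p[[\varepsilon]]$. Let $b_P(\varepsilon)$ and $b_{\iota P}(\varepsilon)$ be the values of $F_1$ at the lifts. For $f^+$ the two values are equal by symmetry, say to $b^+(\varepsilon)$. Now $f_\varepsilon\equiv f^+_\varepsilon+a_j\varepsilon^{d-j}x^j$ modulo $\varepsilon^{d-j+1}$, so the lifts for $f$ and $f^+$ agree modulo $\varepsilon^{d-j}$. We expand $b=\lambda_1F_1+\lambda_2F_2$ to first order. Since $\lambda_1dF_1+\lambda_2dF_2$ vanishes at $P$, the displacement of the point does not contribute, and we get
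$$b_P(\varepsilon)\equiv b^+(\varepsilon)+a_j\tau_j\,\varepsilon^{d-j}\pmod{\varepsilon^{d-j+1}}.$$
At $\iota P$ the quadruple $(x,y,z,w)$ is replaced by $(-z,-w,-x,-y)$, and $\lambda_1,\lambda_2$ are exchanged. So $\tau_j$ is replaced by $-\tau_j$, and $b_P(\varepsilon)\neq b_{\iota P}(\varepsilon)$.

Work over an algebraic closure of $\overline\F_p((\varepsilon))$. A multiple point of the fibre above $b_P(\varepsilon)$ is integral, and it reduces to $P$ or $\iota P$. So it is one of the two lifts, and it can only be the lift of $P$. There the curve $H=0$ is smooth and the ramification index is $2$. Hence $G_f$ contains a transposition $(Q\ Q')$.

By \eqref{incl} we have $G_f\supset W^+$. If $Q'\neq\iota Q$, conjugation by a suitable element of $W^+$ shows that $(\iota Q\ Q')\in G_f$, because $M\geqslant3$. In all cases $(Q\ \iota Q)\in G_f$, and so $G_f\supset W$.
\end{proof}

For $d=5$ we compute directly. Set $X=c+u$, $Y=c-u$ and $\alpha_j=a_j\varepsilon^{5-j}$. Then
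$$H=4\bigl(10c(c^2+u^2+1)+3\alpha_3c+\alpha_2\bigr).$$
If $a_2=0$, the curve $H=0$ is the union of the line $c=0$ and of a conic, on which $\iota$ acts by $c\mapsto-c$. On the conic we find
\begin{equation}\label{quintic}
b=-8(u^5+5su^3+5tu),\qquad s=1+\frac{\alpha_3}{10},\quad t=1+\frac{3\alpha_3}{10}+\frac{9\alpha_3^2}{400}-\frac{\alpha_1}{20}.
\end{equation}
For $f=x^5$ this is $-8\mathcal D(u)$, where $\mathcal D(u)=u^5+5u^3+5u$ is a Dickson polynomial: $\mathcal D(v-v^{-1})=v^5-v^{-5}$.

\begin{proposition}\label{five}
Let $d=5$ and $p>17$.

(i) We have $G_0=\Sy_5\times\bigl((\mathbb Z/2\mathbb Z)^5\rtimes\mathrm{Dih}\bigr)$, where $\mathrm{Dih}$ is the dihedral group of order $10$.

(ii) If $q\equiv\pm1\pmod5$, then $\sigma\in G_0$. If $q\equiv\pm2\pmod5$, then some element of $\sigma G_0$ has $7$ fixed points, and $\beta(x^5)\leqslant7$.

(iii) If $f\neq x^5$, then $\sigma\in G_f$.
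\end{proposition}

\begin{proof}
Let $f=x^5$. On the line we have $b=2(u^5+10u^3+5u)$, with critical values $\pm16i(3\pm2\sqrt2)$. The critical values of $-8\mathcal D$ are $\pm16i$. The map from the conic to the $u$-line is ramified at $u=\pm i$, where $b=\mp8i$. These eight values are distinct for $p>17$. Hence $G_0$ contains $\Sy_5$ acting on the points of the line only, and the transpositions $(Q\ \iota Q)$ on the conic.

If $\zeta$ generates $\mu_5$, the roots of $\mathcal D(u)=v^5-v^{-5}$ are the $\zeta^jv-\zeta^{-j}v^{-1}$ with $j\in\mathbb Z/5\mathbb Z$. The monodromy group of $\mathcal D$ acts on them by the maps $j\mapsto\pm j+l$. This proves (i).

Taking $v=1$, we see that $\sigma$ acts on these roots by $j\mapsto qj$. If $q\equiv\pm1\pmod5$, then $\sigma\in G_0$. Otherwise $\sigma$ fixes exactly one root, and after multiplication by an element of $\Sy_5\times(\mathbb Z/2\mathbb Z)^5$ it has $5+2$ fixed points. In this case $5$ is prime to $q^2-1$, so $\mathcal D$ permutes $\F_q$ \cite[Theorem 7.16]{LN}. Every fibre then has at most $5$ rational points on the line and $2$ on the conic. This proves (ii).

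Suppose that $a_2\neq0$. The equation $H=0$ expresses $u^2$ as a function of $c$ with a simple pole. So the surface is absolutely irreducible and $G_f$ is transitive. Say that $Q\sim Q'$ if $Q=Q'$ or $(Q\ Q')\in G_f$. The classes of this equivalence relation have a common size, which divides $15$ and is at least $5$ by (i). If it were $5$, one class would consist of the points on the line, and the two others would be unions of pairs $\{Q,\iota Q\}$. This is impossible, so $G_f=\Sy_{15}$.

Suppose that $a_2=0$ and $(a_1,a_3)\neq(0,0)$. Then $t/s^2$ is a non-constant function of $\varepsilon$. The critical points of $u^5+5su^3+5tu$ satisfy $u^4+3su^2+t=0$, and the critical values are $2u(su^2+2t)$. These four values are distinct unless $t/s^2\in\{0,1,5/4,9/4\}$. So \eqref{quintic} has monodromy group $\Sy_5$. With (i) we obtain $G_f=\Sy_5\times\bigl((\mathbb Z/2\mathbb Z)^5\rtimes\Sy_5\bigr)$, which contains $\sigma$.
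\end{proof}

\section{Main theorem}\label{s:main}

\begin{theorem}\label{main}
For every $d\geqslant3$ there exists $p_0(d)$ with the following property. Let $q$ be a power of a prime $p\geqslant p_0(d)$, and let $f\in\F_q[x]$ have degree $d$.

(i) If $f$ is a polynomial in $(x-c)^2$ for some $c\in\F_q$, and if $d-1$ is not a square in $\F_q$, then $\beta(f)=d(d-2)-2$.

(ii) If $f=\lambda(x-c)^5+\mu$ with $\lambda,c,\mu\in\F_q$, and if $q\equiv\pm2\pmod5$, then $\beta(f)=7$.

(iii) In all other cases $\beta(f)=d(d-2)$.
\end{theorem}

\begin{proof}
We choose $p_0(d)$ larger than $q_0(d)$, $N$ and $17$, and large enough for Propositions \ref{mono} and \ref{even}. After the normalization of Section \ref{s:cover}, the polynomials in (i) become the even polynomials, and those in (ii) become $x^5$. By Proposition \ref{cheb}, we have $\beta(f)=N$ if and only if $\sigma\in G_f$.

If $d=5$, the theorem follows from Propositions \ref{cheb} and \ref{five}. If $d=3$, then $\sigma\in\Sy_3=G_0$. If $d\geqslant7$ is odd, then $\sigma$ preserves the line and commutes with $\iota$, so $\sigma\in\Sy_d\times W=G_0$. In these two cases we conclude by \eqref{incl}.

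Let $d$ be even, so that $\sigma\in W$. If $d-1$ is a square in $\F_q$, then $\sigma\in W^+=G_0$ by Lemma \ref{fibre}. If $f$ is not even, then $\sigma\in G_f$ by Proposition \ref{even}.

There remains the case where $f$ is even and $d-1$ is not a square. Then $\sigma$ is an odd permutation, so $\sigma\notin G_f$ by Proposition \ref{even}, and $\beta(f)<N$. Since $\iota$ acts freely on the fibres above $b\neq0$, the integer $\beta(f)$ is even, as is $N$. Finally the coset $\sigma G_0=W\setminus W^+$ contains a transposition, so $\beta(f)\geqslant N-2$ by Proposition \ref{cheb}.
\end{proof}

\section{The fifth power mapping}\label{s:five}

The exception (ii) concerns an S-box used in practice, so we give an explicit threshold for it.

\begin{proposition}
Let $p>17$ and $q\geqslant2^{34}$. Then $\beta(x^5)=15$ if $q\equiv\pm1\pmod5$, and $\beta(x^5)=7$ if $q\equiv\pm2\pmod5$.
\end{proposition}

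\begin{proof}
For $f=x^5$ the covering does not depend on $\varepsilon$. By Proposition \ref{five} and its proof, its geometric Galois closure has degree $38400$ over the $b$-line. It has eight finite branch points of index $2$, and index $5$ at infinity. Its genus $\mathfrak g$ therefore satisfies $2\mathfrak g-2=38400\,(-2+4+\frac45)$, that is $2\mathfrak g=107522$.

Let $\gamma\in\sigma G_0$. As in the proof of Theorem \ref{entin} given in \cite{E}, the twist of this curve by $\gamma$ is an absolutely irreducible curve over $\F_q$. Its unramified rational points lie above values of $b$ whose Frobenius class contains $\gamma$. By Weil's bound it has at least $q+1-107522\sqrt q>10\cdot38400$ rational points. One of them lies above a value different from $0$, from $\infty$ and from the eight finite branch points. We conclude with Proposition \ref{five}(ii).
\end{proof}

For example, the orders of the scalar fields of the curves BN254 and BLS12-381 are congruent to $2$ and $3$ modulo $5$. Over both fields the boomerang uniformity of $x^5$ is exactly $7$, whereas the degree bound is $15$.

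\end{document}
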